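\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cgen}[1]{\overline{\langle #1\rangle}}

\title{A characterization of the automorphisms that act\\ expansively on the Chabauty space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prajapati and Shah determined which contractive automorphisms of a locally compact group $G$ act expansively on the space $\Sub_G$ of closed subgroups. We give a necessary and sufficient algebraic condition for an arbitrary automorphism. The group must have an open central subgroup $\Q_{p_1}\times\dots\times\Q_{p_n}$, with distinct primes $p_i$. The quotient must be a torsion group in which the elements of prime power order fall into finitely many orbits. We show that such a quotient is finitely generated, has finite exponent, and has no infinite abelian subgroup and no infinite $p$-subgroup. It follows that among linear, solvable or, more generally, locally graded groups, the examples are exactly the products of a finite group with $\Q_{p_1}\times\dots\times\Q_{p_n}$. We also prove that expansivity on the closed abelian subgroups implies expansivity on all of $\Sub_G$.
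\end{abstract}

\section{Introduction}

Throughout, $G$ is a second countable locally compact group, and $T\in\Aut(G)$ is a topological automorphism. The space $\Sub_G$ of closed subgroups, with the Chabauty topology, is compact and metrizable. Write $\Sub^a_G$ for the closed subspace of abelian subgroups and $\Sub^c_G$ for the subspace of discrete cyclic subgroups.

We say that $T$ is \emph{expansive on} an invariant set $\mathcal X\subset\Sub_G$ if, for a compatible metric on $\Sub_G$, there is $\delta>0$ such that any distinct $H,H'\in\mathcal X$ have iterates $T^nH,T^nH'$ at distance greater than $\delta$, for some $n\in\Z$. A subgroup $H$ is \emph{$T$-invariant} if $TH=H$. The \emph{contraction group} of $T$ is $C(T)=\{x: T^nx\to e\text{ as }n\to+\infty\}$.

\subsection*{Previous results}

Prajapati and Shah \cite{PS} proved the following; we use the numbering of the arXiv version.
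\begin{itemize}
\item If $T$ is expansive on $\Sub_G$, then $G$ is totally disconnected, $T$ is expansive on $G$, the groups $C(T^{\pm1})$ are closed, and the set $C(T)C(T^{-1})$ is open. If $G$ is also compact, it is finite (Theorems 3.2 and 4.1).
\item An automorphism of $\Q_{p_1}\times\dots\times\Q_{p_n}$, with distinct primes $p_i$, is expansive on the Chabauty space if and only if it is expansive on the group (Corollary 4.6).
\item If $G=C(T)$, then $T$ is expansive on $\Sub_G$ if and only if $G$ is such a product (Theorem 4.7).
\end{itemize}
In Remark 4.8 they ask for the structure of $C(T)C(T^{-1})$ in general, and for the structure of the discrete examples.

Palit, Prajapati and Shah \cite{PPS} later showed that an infinite discrete group has no automorphism expansive on $\Sub^c_G$ if it is polycyclic, or a lattice in a connected Lie group, or if each of its elements has finitely many roots. Lekharu and Shah \cite{LS} showed that a connected Lie group of dimension at least two has no automorphism expansive on the closure of its set of closed one-parameter subgroups. On the algebraic side, Jabara \cite{J} proved that a group is finite if a finitely generated abelian group of automorphisms has finitely many orbits on it.

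\subsection*{New results}

Our first theorem removes the hypothesis $G=C(T)$ and puts nothing in its place.

\begin{mainthm}\label{A}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $T$ is expansive on $\Sub_G$.
\item[\rm(b)] $T$ is expansive on $\Sub^a_G$.
\item[\rm(c)] There are a finite, possibly empty, set $\pi$ of primes and an open, central, $T$-invariant subgroup $A\cong\prod_{p\in\pi}\Q_p$ such that, with $D=G/A$:
\begin{enumerate}
\item[\rm(c1)] $T$ acts on each factor $\Q_p$ by a scalar $\lambda_p$ with $|\lambda_p|_p\neq1$;
\item[\rm(c2)] $D$ is a torsion group, and $T$ has finitely many orbits on its elements of prime power order;
\item[\rm(c3)] for each $p\in\pi$, the group $D$ has finitely many elements of $p$-power order.
\end{enumerate}
\end{enumerate}
In that case $A=C(T)\times C(T^{-1})$. If $G$ is discrete, these conditions are also equivalent to expansivity on $\Sub^c_G$.
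\end{mainthm}

This answers the first question of \cite{PS}: the set $C(T)C(T^{-1})$ is a central subgroup, and it is a product of groups $\Q_p$ with no prime repeated. For non-discrete groups, cyclic subgroups do not suffice in (b). Indeed, the shift of $G=(\Z/2)^{\Z}$ is expansive on $\Sub^c_G$, because $x\mapsto\gen x$ is an equivariant homeomorphism from $G$ onto $\Sub^c_G$.

Our second theorem concerns the discrete quotient. A group is \emph{locally graded} if each nontrivial finitely generated subgroup has a proper subgroup of finite index. This class contains the locally solvable groups, the locally finite groups, the residually finite groups, and the linear groups over any field.

\begin{mainthm}\label{B}
Let $D$ be a group with an automorphism $T$ satisfying {\rm(c2)}.
\begin{enumerate}
\item[\rm(i)] $D$ is finitely generated and has finite exponent.
\item[\rm(ii)] All $p$-subgroups and all locally graded subgroups of $D$ are finite, and their orders have a common bound.
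\item[\rm(iii)] If $D$ is infinite, there are primes $p\ne q$ and an element of $p$-power order that has an infinite $T$-orbit and commutes with infinitely many elements of $q$-power order.
\end{enumerate}
\end{mainthm}

In particular, a discrete group with an infinite abelian subgroup has no automorphism expansive on $\Sub^c_G$. This contains the results of \cite{PPS} quoted above, since those groups have elements of infinite order. Also excluded are all groups that are not finitely generated, all infinite $p$-groups, and all infinite groups whose nontrivial elements have finite centralizers. The last class includes Tarski monsters and the infinite free Burnside groups of large odd exponent.

\begin{maincor}\label{C}
Suppose that $G$ is locally graded as an abstract group, or is torsion-free, or has every finite subset contained in a compact subgroup. Then $T$ is expansive on $\Sub_G$ if and only if
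\[
G\cong \Phi\times\Q_{p_1}\times\dots\times\Q_{p_n},
\]
where $\Phi$ is finite, $n\geq0$, the primes $p_i$ are distinct, and $T$ acts on each $\Q_{p_i}$ by a scalar of absolute value different from $1$.
\end{maincor}

Every finite group $\Phi$ occurs here, even if its order is divisible by some $p_i$. By contrast, Theorem~\ref{A} excludes $\Q_p\rtimes\{\pm1\}$.

One question is left open: we do not know whether an infinite group can satisfy (c2). None of our results depends on the answer. A negative answer is equivalent to the conclusion of Corollary~\ref{C} holding for every $G$.

\section{Preliminaries}

Let $K\subset G$ be compact and let $U$ be a neighbourhood of $e$. Call $H,H'\in\Sub_G$ \emph{$(K,U)$-close} if
\[
H\cap K\subset UH'\qquad\text{and}\qquad H'\cap K\subset UH .
\]
These relations form a base of the unique uniform structure of the compact space $\Sub_G$ \cite[Ch.~VIII, \S5]{Bo}. Hence $T$ is expansive on $\mathcal X$ if and only if there is a pair $(K,U)$ such that
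\begin{equation}\label{sep}
\text{if $H,H'\in\mathcal X$ and $T^nH,T^nH'$ are $(K,U)$-close for all $n\in\Z$, then $H=H'$.}
\end{equation}
Expansivity on $\Sub^a_G$ passes to nonzero powers of $T$ and to closed invariant subgroups of $G$.

We start with three elementary lemmas. Part (3) of the first goes back to Reddy \cite{R}.

\begin{lemma}\label{dyn}
Let $\varphi$ be an expansive homeomorphism of a compact metric space $X$.
\begin{enumerate}
\item[\rm(1)] $\varphi$ has finitely many fixed points.
\item[\rm(2)] If $\{\varphi^n\}_{n\in\Z}$ is equicontinuous, then $X$ is finite.
\item[\rm(3)] For fixed points $x,y$, only countably many $z$ satisfy $\varphi^nz\to x$ and $\varphi^{-n}z\to y$ as $n\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from compactness. For (3), let $\delta$ be an expansivity constant. Let $Z_m$ be the set of $z$ such that, for all $n\ge m$, the points $\varphi^nz$ and $\varphi^{-n}z$ are within $\delta/2$ of $x$ and $y$ respectively. Distinct points of $Z_m$ are more than $\delta$ apart at some time $|n|<m$. So $Z_m$ is finite by compactness. The points in question lie in $\bigcup_mZ_m$.
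\end{proof}

The next argument follows the proof of \cite[Proposition 4.3]{PS}.

\begin{lemma}\label{proj}
Let $E$ be a $\Q_p$-vector space with $2\le\dim E<\infty$. No $g\in\GL(E)$ is expansive on the projective space $\PP(E)$.
\end{lemma}

\begin{proof}
All roots of an irreducible polynomial over $\Q_p$ have the same absolute value. So $E=\bigoplus_rE_r$, where $E_r$ is $g$-invariant and all eigenvalues of $g$ on $E_r$ have absolute value $r$.

Suppose that some $E_r$ has dimension at least two. Choose $m\ge1$ and $k\in\Z$ so that the eigenvalues of $p^kg^m|_{E_r}$ have absolute value $1$. The characteristic polynomial of this map lies in $\Z_p[X]$ and has unit constant term. The map therefore preserves a lattice and lies in a compact subgroup of $\GL(E_r)$. So the powers of $g^m$ are equicontinuous on the infinite space $\PP(E_r)$, and Lemma~\ref{dyn}(2) applies.

Otherwise $g$ has eigenvectors $v,w$ whose eigenvalues have different absolute values. The uncountably many lines $\Q_p(v+cw)$, $c\neq0$, all tend to $\Q_pv$ in one time direction and to $\Q_pw$ in the other. Now Lemma~\ref{dyn}(3) applies.
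\end{proof}

\begin{lemma}\label{module}
A $\Z[t^{\pm1}]$-module with finitely many submodules is finite.
\end{lemma}

\begin{proof}
The module has finite length. Each composition factor is isomorphic to a quotient of $\Z[t^{\pm1}]$ by a maximal ideal. A field that is finitely generated as a ring is finite.
\end{proof}

Besides the standard structure theory of connected groups, we use the following published results. In (F3)--(F6) the group $G$ is totally disconnected.
\begin{enumerate}
\item[(F1)] No automorphism of a nontrivial connected Lie group $L$ is expansive on $\Sub^a_L$ \cite[Theorem 3.1]{PS}.
\item[(F2)] An expansive automorphism of a compact totally disconnected group is topologically conjugate to the product of a full shift and a permutation of a finite set \cite{K}.
\item[(F3)] Every neighbourhood of $e$ contains a compact open subgroup $V$ such that $V=\big(\bigcap_{k\ge0}T^{-k}V\big)\big(\bigcap_{k\ge0}T^kV\big)$ \cite[Lemma 1]{W94}.
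\item[(F4)] There is a largest compact $T$-invariant subgroup having no proper relatively open $T$-invariant subgroup, called the \emph{nub} of $T$. If it is trivial, then $C(T)$ and $C(T^{-1})$ are closed (\cite[\S4]{W14} and \cite[Theorem 3.32]{BW}).
\item[(F5)] Suppose $G=C(T)$. Then $T^n\to e$ uniformly on compact sets \cite[Proposition 2.1]{Wa}. Moreover, $G$ is the direct product of a closed $T$-invariant torsion group and $T$-invariant $p$-adic Lie groups $G_p$, for finitely many distinct primes $p$ \cite[Theorem B]{GW}. Each $G_p$ is the group of $\Q_p$-points of a unipotent algebraic group \cite[Theorem 3.5]{Wa}.
\item[(F6)] The set of $x\in G$ such that $\cgen x$ is compact is closed \cite{W95}.
\item[(F7)] A finitely generated group of finite exponent has a smallest subgroup of finite index. This is the solution of the restricted Burnside problem, due to Zelmanov \cite{Z} together with the Hall--Higman reduction and the classification of finite simple groups.
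\end{enumerate}
We use (F7) only for the statements about locally graded groups.

In Sections 3--5 we assume (b), and we fix $(K,U)$ satisfying \eqref{sep} for $\mathcal X=\Sub^a_G$.

\section{Compact and connected subgroups}

Under the stronger hypothesis (a), the next two propositions are in \cite{PS}.

\begin{proposition}\label{compact}
Every compact $T$-invariant subgroup $L$ of $G$ is finite.
\end{proposition}

\begin{proof}
\emph{Suppose $L$ is abelian.} By Lemma~\ref{dyn}(1), it has finitely many closed $T$-invariant subgroups. Its Pontryagin dual is thus a $\Z[t^{\pm1}]$-module with finitely many submodules. So $L$ is finite by Lemma~\ref{module}.

\emph{Suppose $L$ is connected and nontrivial.} Its centre is finite by the first case. By the structure theory of compact connected groups \cite[Ch.~9]{HM}, $L$ has a closed connected normal subgroup $S$ that is an almost simple Lie group. Two distinct subgroups of this kind commute, because their commutator is connected and lies in their finite intersection. By (F1), no nonzero power of $T$ preserves $S$. So the groups $T^nS$ commute pairwise. If $R\le S$ is a circle subgroup, then $\cgen{T^nR:n\in\Z}$ is an infinite compact abelian $T$-invariant group. This contradicts the first case.

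\emph{The general case.} By the second case, $L$ is profinite. Choose an open normal subgroup $W$ of $L$ with $W\subset U$. If $x\in\bigcap_nT^nW$, then \eqref{sep} applied to $\cgen x$ and $\{e\}$ gives $x=e$. Thus $T$ is expansive on $L$. Also $L$ embeds in $(L/W)^\Z$, so it has finite exponent.

Suppose that $L$ is infinite. Then the full shift in (F2) has at least two symbols. Changing one coordinate of the fixed point that corresponds to $e$ gives an element $x\ne e$ with $T^nx\to e$ as $|n|\to\infty$. Choose $r$ with $T^nx\in W$ for $|n|>r$, and put $y=T^{2r+1}x$.

For every $n$, at least one of $T^nx$ and $T^ny$ lies in $W$. Hence the commutator of $x$ and $y$, and the group $\gen x\cap\gen y$, lie in $\bigcap_nT^nW=\{e\}$. So $H=\gen{x,y}=\gen x\times\gen y$ is abelian and properly contains $H'=\gen{xy}$. But $W\,T^nH=W\,T^nH'$ for every $n$, contradicting \eqref{sep}.
\end{proof}

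\begin{proposition}\label{td}
$G$ is totally disconnected, and the groups $A_+=C(T)$ and $A_-=C(T^{-1})$ are closed. There is a compact open subgroup $V$ with $V=(V\cap A_+)(V\cap A_-)$.
\end{proposition}

\begin{proof}
The identity component $G^0$ has a largest compact normal subgroup, and the quotient by it is a Lie group. That subgroup is finite by Proposition~\ref{compact}. So $G^0$ is a Lie group, and it is trivial by (F1).

The nub of $T$ is finite by Proposition~\ref{compact}, hence trivial. So $A_\pm$ are closed by (F4).

Choose $V\subset U$ as in (F3). As before, \eqref{sep} gives $\bigcap_{n\in\Z}T^nV=\{e\}$. The compact groups
\[
T^n\bigcap_{k\ge0}T^{-k}V=\bigcap_{k\ge-n}T^{-k}V
\]
decrease to $\{e\}$ as $n\to+\infty$. Thus $\bigcap_{k\ge0}T^{-k}V\subset A_+$. Similarly $\bigcap_{k\ge0}T^kV\subset A_-$.
\end{proof}

Since $A_\pm$ are closed, the uniform contraction in (F5) shows that
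\begin{equation}\label{escape}
\text{if $e\neq x\in A_\pm$, then $T^nx$ leaves every compact set as $n\to\mp\infty$.}
\end{equation}
In particular $A_+\cap A_-=\{e\}$.

\section{The open subgroup $A$}

\begin{lemma}\label{contr}
Each of $A_+$ and $A_-$ is a finite product of groups $\Q_p$ for distinct primes $p$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $A_+$, which we decompose as in (F5). If the torsion factor is nontrivial, it is not discrete, so it is uncountable by Baire's theorem. It then has uncountably many finite cyclic subgroups $H$. By \eqref{escape}, each of them satisfies $T^nH\to\{e\}$ in both time directions. This contradicts Lemma~\ref{dyn}(3).

Let $\mathfrak g$ be the Lie algebra of a factor $G_p$. As $G_p$ is unipotent, $\exp:\mathfrak g\to G_p$ is a homeomorphism, and it intertwines the differential of $T$ with $T$. So $\ell\mapsto\exp\ell$ is an equivariant topological embedding of $\PP(\mathfrak g)$ in $\Sub^a_G$. Lemma~\ref{proj} gives $\dim\mathfrak g\le1$.
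\end{proof}

Call $x\in G$ a \emph{$p$-element} if $\cgen x$ is a pro-$p$ group. Then $x^z$ is defined for $z\in\Z_p$. In a discrete group, the $p$-elements are the elements of $p$-power order. The following observation is used repeatedly.

\begin{lemma}\label{generator}
If $x\neq e$ is a $p$-element, then $T^n(x^z)\in K$ for some $n\in\Z$ and $z\in\Z_p^\times$.
\end{lemma}

\begin{proof}
Put $H=\cgen x$ and $H'=\cgen{x^p}\subsetneq H$. For some $n$, the groups $T^nH$ and $T^nH'$ are not $(K,U)$-close. Since $H'\subset H$, some element of $T^nH\cap K$ lies outside $T^nH'$. Such an element has the required form.
\end{proof}

A \emph{$p$-line} is a closed subgroup of $G$ that is topologically isomorphic to $\Q_p$. The next lemma is what lets us pass from a neighbourhood of $e$ to the whole group.

\begin{lemma}\label{lines}
Every $p$-line $H$ is contained in $A_+$ or in $A_-$.
\end{lemma}

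\begin{proof}
By (F6), the set $K_0$ of those $y\in K$ with $\cgen y$ compact is compact. Every compact subgroup of a totally disconnected locally compact group lies in a compact open subgroup. So $K_0$ is covered by finitely many compact open subgroups, and $V$ meets each of them in a subgroup of finite index. Hence there is $N\geq1$ with $y^N\in V$ for all $y\in K_0$.

By Lemma~\ref{generator}, for every $p$-element $w$ there are $n$ and $z\in\Z_p^\times$ with $T^n(w^{zN})\in V$. Then $T^n(w^N)\in V$. Since $H$ is divisible and consists of $p$-elements, \emph{every element of $H$ has an iterate in $V$}.

Suppose that $x\in H\setminus(A_+\cup A_-)$, and let $I=\{n:T^nx\in V\}$. As $I$ is nonempty, we have $x=ab$ with $a\in A_+$ and $b\in A_-$ both nontrivial. Such a decomposition is unique. Hence $T^na\in V$ and $T^nb\in V$ for all $n\in I$. By \eqref{escape}, $I$ is finite.

Let $x_k\in H$ be the $p^k$-th root of $x$, and choose $n_k$ with $T^{n_k}x_k\in V$. Then $n_k\in I$, so a single value $n$ occurs for infinitely many $k$. The group $H$ is the increasing union of the groups $\cgen{x_k}$, so $T^nH\subset V$. This is impossible, since $H$ is closed and not compact.

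Thus $H\subset A_+\cup A_-$. A group is never the union of two proper subgroups, so the lemma follows.
\end{proof}

\begin{proposition}\label{open}
$A=A_+A_-$ is an open subgroup isomorphic to $\prod_{p\in\pi}\Q_p$, for a finite set of primes $\pi$. Each factor is normal in $G$ and $T$-invariant, and {\rm(c1)} holds.
\end{proposition}

\begin{proof}
By Lemmas~\ref{contr} and \ref{lines}, the $p$-lines of $G$, for all primes $p$ together, are exactly the finitely many factors of $A_+$ and $A_-$. Both $T$ and the inner automorphisms permute them. The intersection of their normalizers is therefore closed, of finite index, and $T$-invariant. In particular it is open, and an open $T$-invariant subgroup contains $A_+$ and $A_-$.

Thus $A_+$ and $A_-$ normalize each other. They intersect trivially, so they commute. Hence $A$ is a subgroup, and it is open because it contains $V$. By the open mapping theorem, $A\cong A_+\times A_-$.

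No prime $p$ occurs in both $A_+$ and $A_-$, since $\Q_p^2$ contains infinitely many $p$-lines. So $G$ has at most one $p$-line for each $p$, and this subgroup is preserved by every automorphism of $G$. Finally, each factor is contracted by $T$ or by $T^{-1}$, which gives (c1).
\end{proof}

We use additive notation in $\Q_p$ and in $A$, and write $[a]$ when $a\in A$ is regarded as an element of $G$.

\section{The quotient $G/A$}

Put $D=G/A$, a discrete group. Let $F\subset D$ be the image of $K$, a finite set.

\begin{lemma}\label{torsion}
$D$ is a torsion group. Each $d\in D$ has a lift in $G$ of the same order as $d$.
\end{lemma}

\begin{proof}
Suppose that $d=gA$ has infinite order. Then $\gen g$ is discrete. Put
\[
J=\{m\in\Z\setminus\{0\}: T^n(d^m)\in F\text{ for some }n\in\Z\}.
\]
Applying \eqref{sep} to $\gen{g^k}$ and $\{e\}$ shows that $J$ contains a multiple of every $k\ge1$.

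Let $R$ be the set of pairs $(n,r)\in\Z\times\Q^\times$ such that $T^n(d^a)=d^{ra}$ for some nonzero integer $a$ with $ra\in\Z$. One may replace $a$ by any nonzero multiple, so $R$ is a subgroup. Its projection to $\Z$ is injective because $d$ has infinite order. Hence its projection to $\Q^\times$ is a cyclic group $\gen\rho$.

If $m,m'\neq0$ and $T^n(d^m)=T^{n'}(d^{m'})$, then $(n-n',m'/m)\in R$. So $J$ lies in at most $|F|$ cosets of $\gen\rho$. Consequently only finitely many primes divide elements of $J$, a contradiction.

Now let $d=gA$ have order $k$. The element $g^k\in A$ has a unique $k$-th root $b$ in $A$. By uniqueness, $b$ commutes with $g$. So $gb^{-1}$ is a lift of order $k$.
\end{proof}

\begin{lemma}\label{orbits}
Condition {\rm(c2)} holds.
\end{lemma}

\begin{proof}
Let $d\ne e$ be a $p$-element of $D$. Apply Lemma~\ref{generator} to a lift of the same order. It shows that some $T^nd$ lies in $\bigcup_{f\in F}\gen f$. This set is finite by Lemma~\ref{torsion} and does not depend on $p$.
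\end{proof}

\begin{lemma}\label{central}
$A$ is central in $G$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{torsion}, there is an element $h$ of finite order $k$ that acts on some factor $\Q_p$ by a scalar $\zeta\ne1$. Note that $\zeta$ is a root of unity. Replacing $T$ by $T^{-1}$ if necessary, assume that $\lambda=\lambda_p$ satisfies $|\lambda|<1$.

For $a\in\Q_p$, consider the finite cyclic group $H_a=[a]\gen h[-a]$. Its elements are
\[
h_{a,j}=[(1-\zeta^j)a]\,h^j,\qquad 0\le j<k .
\]
They lie in distinct cosets of the torsion-free group $A$, and $h_{a,1}$ determines $a$. So the groups $H_a$ are pairwise distinct.

For $n<0$ and $\zeta^j\ne1$, let $E_{n,j}=\{a\in\Q_p:T^nh_{a,j}\in K\}$. If $a,a'\in E_{n,j}$, then
\[
[\lambda^n(1-\zeta^j)(a-a')]=(T^nh_{a,j})(T^nh_{a',j})^{-1}\in KK^{-1}.
\]
Thus $E_{n,j}$ lies in a ball of radius $c|\lambda|^{|n|}$, where $c$ is independent of $n$ and $j$. The union of all the sets $E_{n,j}$ therefore has finite Haar measure, and its complement in $\Q_p$ is uncountable. Choose a compact open subgroup $B$ of $\Q_p$ contained in $U$. Since $B$ has countable index, the complement contains points $a\neq a'$ with $a-a'\in B$.

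We check that $T^nH_a$ and $T^nH_{a'}$ are $(K,U)$-close for all $n$. If $n\ge0$, then $T^nh_{a,j}$ and $T^nh_{a',j}$ differ on the left by an element of $B$, for each $j$. If $n<0$, then both lie outside $K$ when $\zeta^j\neq1$, and they are equal when $\zeta^j=1$. This contradicts \eqref{sep}.
\end{proof}

\begin{lemma}\label{c3}
Condition {\rm(c3)} holds.
\end{lemma}

\begin{proof}
Let $p\in\pi$. By Lemma~\ref{orbits}, it suffices to show that every $p$-element $d\in D$ has a finite $T$-orbit. Suppose that $d$ does not, and let $h$ be a lift of the same order. For $a\in\Q_p$, the element $x=[a]h$ is a nontrivial $p$-element, because $A$ is central. For $z\in\Z_p^\times$ we have
\[
T^n(x^z)=[\lambda_p^nza]\,T^n(h^z).
\]
If this lies in $K$, then $T^n(d^z)\in F$. There are finitely many elements $d^z$, and each has an infinite orbit. So only finitely many pairs $(n,h^z)$ are possible, and the list of them does not depend on $a$. For each such pair, the set of $b\in\Q_p$ with $[b]T^n(h^z)\in K$ is bounded. Hence, if $|a|$ is large enough, no $T^n(x^z)$ lies in $K$. This contradicts Lemma~\ref{generator}.
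\end{proof}

This proves (b)$\Rightarrow$(c). Suppose now that $G$ is discrete, and take $A=\{e\}$. The proofs of Lemmas~\ref{generator}, \ref{torsion} and \ref{orbits} then apply \eqref{sep} only to cyclic subgroups, and do not use the other results of Sections 3 and 4. So for discrete $G$, expansivity on $\Sub^c_G$ already implies (c), with $\pi=\emptyset$.

\section{The converse}

Clearly (a) implies expansivity on $\Sub^a_G$ and on $\Sub^c_G$. To finish the proof of Theorem~\ref{A}, assume (c). The open $T$-invariant subgroup $A$ contains $C(T^{\pm1})$, so (c1) gives $A=C(T)\times C(T^{-1})$. We construct a pair $(K,U)$ satisfying \eqref{sep} for $\mathcal X=\Sub_G$.

Since $A$ is central and uniquely divisible, each $d\in D$ has a unique lift $s(d)$ of finite order. It has the same order as $d$, and $Ts(d)=s(Td)$. We do not need $s$ to be a homomorphism. For a prime $r$, the $r$-elements of $G$ are the elements $[a]s(d)$, where $d$ is an $r$-element of $D$, and where $a\in\Q_r$ if $r\in\pi$ and $a=0$ otherwise.

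For every $g\in G$ the group $\cgen g$ is procyclic, and so is the product of its Sylow subgroups. Therefore \emph{every closed subgroup of $G$ is topologically generated by its $r$-elements, as $r$ ranges over all primes.}

Let $X$ be a finite set of representatives for the orbits in (c2), with $e\in X$. For $p\in\pi$, let $E_p$ be the finite set of $p$-elements of $D$, and let $q_p$ be a power of $p$ with $d^{q_p}=e$ for all $d\in E_p$. Put $\varepsilon_p=\min(|\lambda_p|,|\lambda_p|^{-1})<1$. Define
\[
K=s(X)\cup\bigcup_{p\in\pi}[\Z_p]\,s(E_p),\qquad
U=\prod_{p\in\pi}U_p,\qquad
U_p=\{u\in\Q_p:|u|\le\varepsilon_p|q_p|\}.
\]
Set $U_r=\{0\}$ for $r\notin\pi$.

Suppose that $T^nH$ and $T^nH'$ are $(K,U)$-close for every $n$. Let $g=[a]s(d)\in H$ be an $r$-element. By symmetry, it suffices to prove that $g\in H'$. We first note that
\begin{equation}\label{component}
T^ng\in K\quad\Longrightarrow\quad [u]\,T^ng\in T^nH'\ \text{ for some }u\in U_r .
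\end{equation}
Indeed, closeness gives $v\in U$ with $[v]T^ng\in T^nH'$. The $r$-component of this element also lies in the closed subgroup $T^nH'$. It equals $[u]T^ng$, where $u$ is the $r$-component of $v$.

\emph{Case 1: $r\notin\pi$.} Here $g=s(d)$, and $T^ng\in s(X)$ for some $n$. Since $U_r=\{0\}$, \eqref{component} gives $g\in H'$.

\emph{Case 2: $r=p\in\pi$ and $a=0$.} Now $T^ng\in s(E_p)\subset K$ for every $n$. By \eqref{component}, there are $u_n\in U_p$ with $[\lambda_p^{-n}u_n]g\in H'$. In one time direction $\lambda_p^{-n}u_n\to0$. As $H'$ is closed, $g\in H'$.

\emph{Case 3: $r=p\in\pi$ and $a\neq0$.} Choose $n$ so that $b=\lambda_p^na$ satisfies $\varepsilon_p<|b|\le1$. Then $T^ng\in K$, so $[b+u]s(T^nd)\in T^nH'$ for some $u\in U_p$. We have $|u|<|q_pb|\le|b|$, and hence $|b+u|=|b|$. Taking the $q_p$-th power shows that $T^nH'$ contains $[q_p(b+u)]$. It therefore contains the ball $q_pb\,\Z_p$, and in particular $[u]$. So $T^ng=[b]s(T^nd)\in T^nH'$, that is, $g\in H'$.

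Thus $H=H'$, and Theorem~\ref{A} is proved. \qed

\section{Groups satisfying (c2)}

Let $D$ and $T$ satisfy (c2). Let $S$ be the set of elements of prime power order, including $e$, and let $X$ be a finite set of representatives for the $T$-orbits in $S$. Each element of $D$ is the product of its primary components, which are powers of it. This has three immediate consequences.
\begin{itemize}
\item $D$ has finite exponent, and each subgroup $H$ is generated by $H\cap S$.
\item The subgroup $P$ of elements with finite $T$-orbit is finite, since $P\cap S$ is finite.
\item For $m\ne0$, every $T^m$-invariant abelian subgroup is finite. Indeed, $T^m$ has finitely many orbits on $S$, so $D$ has finitely many $T^m$-invariant subgroups, and Lemma~\ref{module} applies.
\end{itemize}

\begin{lemma}\label{schur}
Let $O\subset D$ be an infinite $T$-orbit.
\begin{enumerate}
\item[\rm(1)] If $u,v,v',uv,uv'\in O$, then $v$ and $v'$ commute.
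\item[\rm(2)] If $u,v,uv\in O$, then $u$ and $v$ do not commute.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts write $v=T^mu$ and $uv=T^cu$. Applying powers of $T$ gives
\begin{equation}\label{law}
y\,T^m(y)=T^c(y)\qquad\text{for all }y\in O .
\end{equation}

(1) Substituting \eqref{law} into $T^c(uv')=T^c(u)T^c(v')$ gives
\[
u\,v'\,T^m(u)\,T^m(v')=u\,T^m(u)\,v'\,T^m(v').
\]
Cancelling, and using $T^mu=v$, we get $v'v=vv'$.

(2) If $m=0$, then $T^cu=u^2$. Here $c\neq0$ since $u\neq e$, and $T^c$ permutes the finite group $\gen u$. This is impossible, as $O$ is infinite. So $m\ne0$.

Suppose that $u$ and $v$ commute, and put $x_n=T^nu$. We prove by induction on $k$ that $x_n$ commutes with $x_{n+km}$ for all $n$. This holds for $k=0,1$. Assume it holds up to $k\ge1$. Then the elements
\[
x_{n+c}=x_nx_{n+m}\qquad\text{and}\qquad x_{n+c+km}=x_{n+km}x_{n+(k+1)m}
\]
commute. Also $x_{n+m}$ commutes with both factors of the second element. Hence $x_n$ commutes with $x_{n+km}x_{n+(k+1)m}$. Since it commutes with $x_{n+km}$, it commutes with $x_{n+(k+1)m}$.

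Thus $\gen{x_{km}:k\in\Z}$ is an infinite $T^m$-invariant abelian subgroup, a contradiction.
\end{proof}

The next lemma is a relative version, for a single automorphism, of the theorem of Jabara \cite{J}, which covers the case $Y=D$.

\begin{lemma}\label{ramsey}
Let $Y\subset D$ be a finite union of $T$-orbits. The subgroups of $D$ contained in $Y$ are finite and of bounded order.
\end{lemma}

\begin{proof}
Suppose $Y$ consists of $k$ orbits. By Ramsey's theorem, there is $R$ such that every $k$-colouring of the edges of the complete graph on $R$ vertices has a monochromatic complete subgraph on four vertices.

Suppose that a subgroup $H\subset Y$ has at least $R|P|$ elements. Choose $g_1,\dots,g_R\in H$ in distinct left cosets of $P$. For $i<j$, colour the edge $\{i,j\}$ by the orbit of $g_{ij}=g_i^{-1}g_j\in Y\setminus P$. After an order-preserving relabelling, all $g_{ij}$ with $1\le i<j\le4$ lie in one infinite orbit $O$.

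Since $g_{12}g_{23}=g_{13}$ and $g_{12}g_{24}=g_{14}$, Lemma~\ref{schur}(1) shows that $g_{23}$ commutes with $g_{24}$. So $g_{23}$ commutes with $g_{34}=g_{23}^{-1}g_{24}$. But $g_{23}g_{34}=g_{24}\in O$, contradicting Lemma~\ref{schur}(2).
\end{proof}

Taking $Y=S$ bounds the orders of all $p$-subgroups of $D$. Only finitely many primes occur, so Sylow's theorem bounds the orders of all finite subgroups. Hence every locally finite subgroup of $D$ is finite. In particular, every abelian subgroup is finite.

\begin{lemma}\label{compress}
If $L\le D$ and $T^{-1}L\subset L$, then $TL=L$.
\end{lemma}

\begin{proof}
Otherwise the subgroups $L_n=T^nL$, $n\in\Z$, increase strictly. Their intersection $L_{-\infty}$ has infinite index in each of them. The sets
\[
Y_n=S\cap(L_n\setminus L_{n-1})
\]
are pairwise disjoint and satisfy $TY_n=Y_{n+1}$. So each $T$-orbit meets $Y_n$ at most once, and $Y_n$ is finite. It is also invariant under conjugation by $L_{n-1}$. Thus each element of $Y_n$ is centralized by a subgroup of finite index in $L_{n-1}$.

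Start with $n_0=0$ and $M_0=L_0$. Suppose that $M_i$ is a subgroup of finite index in $L_{n_i}$. Then $M_i\not\subset L_{-\infty}$. Since $M_i$ is generated by $M_i\cap S$, we can choose $y_i\in M_i\cap Y_m$ for some $m\le n_i$. Put $n_{i+1}=m-1$, and let $M_{i+1}$ be the centralizer of $y_i$ in $M_i\cap L_{m-1}$. It has finite index in $L_{n_{i+1}}$ and does not contain $y_i$.

The elements $y_0,y_1,\dots$ are distinct and commute pairwise. This is impossible, since abelian subgroups are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(i) We have seen that $D$ has finite exponent. Apply Lemma~\ref{compress} to $T$ and to $T^{-1}$. It shows that $\gen{T^nX:n\le0}$ and $\gen{T^nX:n\ge0}$ are $T$-invariant, so both equal $D$. Hence for some $r\geq0$,
\[
TX\subset\gen{T^nX:-r\le n\le0},\qquad T^{-1}X\subset\gen{T^nX:0\le n\le r}.
\]
The finitely generated group $\gen{T^nX:0\le n\le r}$ thus contains $T^{r+1}X$ and $T^{-1}X$. So it is $T$-invariant, and it equals $D$.

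(ii) It remains to show that a locally graded subgroup is locally finite. Let $H$ be a finitely generated subgroup of it. By (F7), $H$ has a smallest subgroup $H_0$ of finite index. The group $H_0$ is finitely generated and has no proper subgroup of finite index. So $H_0$ is trivial and $H$ is finite.

(iii) Suppose that no such element exists. Every $g\in D\setminus P$ has a primary component outside $P$. So some iterate $T^ng$ has a primary component $x\in X\setminus P$. The other primary components of $T^ng$ commute with $x$, and by assumption there are finitely many possibilities for them. Hence $D$ is a finite union of $T$-orbits. By Lemma~\ref{ramsey}, $D$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The stated products satisfy (c), so $T$ is expansive on their Chabauty spaces. Conversely, assume (c). We first show that $D$ is finite.

If $G$ is torsion-free, then $D$ is trivial, because its elements have lifts of finite order. If every finite subset of $G$ lies in a compact subgroup, then $D$ is locally finite, hence finite by Theorem~\ref{B}(ii).

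Suppose that $G$ is locally graded and $D$ is infinite. By Theorem~\ref{B}(i) and (F7), $D$ has an infinite finitely generated subgroup $D_0$ with no proper subgroup of finite index. In particular $D_0$ is perfect. Let $G_0$ be its preimage in $G$. The derived group $G_0'$ maps onto $D_0$, so some finitely generated subgroup $L\le G_0'$ maps onto $D_0$. As $G_0=LA$ and $A$ is central, we have $G_0'=L'$. Hence $L=L'$.

A normal subgroup $M$ of finite index in $L$ still maps onto $D_0$. So $L=M(L\cap A)$, and $L/M$ is abelian. Since $L$ is perfect, $M=L$. Thus $L$ is a nontrivial finitely generated subgroup of $G$ with no proper subgroup of finite index, a contradiction.

So $D$ is finite in all three cases, and the centre of $G$ has finite index. By Schur's theorem $G'$ is finite. The torsion elements of $G$ therefore form a subgroup $\Phi$. We have $\Phi\cap A=\{e\}$, and $\Phi A=G$ because $\Phi$ contains $s(D)$. Hence $\Phi\cong D$ is finite and $G=\Phi\times A$. The condition on $T$ is (c1).
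\end{proof}

\end{document}
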